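\documentclass[12pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
\newcommand{\rend}{\hfill{\small$\blacktriangleleft$}}
\title{Growth scales of multitype branching processes\\ in varying environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the growth scales of a branching process in varying environments with an arbitrary type space. Means may be infinite and offspring laws may be defective. We require only that different types have comparable truncated mean progeny. With one type this is automatic, and we recover a theorem of Iyer by a proof without generating functions, which solves a problem he posed. Under a Furstenberg--Kesten type condition we also characterise rates of growth and decide when one exists. For finitely many types we obtain necessary conditions with no assumption on the environment. Finally, we show that if the comparability constant may diverge, however slowly, then no criterion based on moments of bounded order exists.
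\end{abstract}

\section{Introduction}

In a branching process in varying environments (BPVE), individuals reproduce independently according to laws that depend on their generation. The mean of such a process may be infinite, and even a finite mean may have little to do with the typical population size. One therefore asks which deterministic sequences are \emph{growth scales}, meaning that the normalised population stays bounded away from zero and infinity with positive probability.

For a single type, Iyer~\cite[Theorem~1.6]{iyer} answered this with three conditions on truncated offspring laws. The hardest step is to show that the truncated mean must be comparable to the scale. It uses a Heyde martingale built from generating functions, and~\cite[Remark~1.7]{iyer} leaves open whether these can be avoided.

In this article we prove a criterion of the same form when individuals carry types from an arbitrary space, provided the types have comparable reproductive potential. We also show that, without such a proviso, no criterion of this form exists, even for two types.

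The main tool is a renewal inequality, obtained by stopping the truncated process when it first crosses a suitable level. The idea of bounding the overshoot and restarting is due to Hoffmann-J{\o}rgensen~\cite{hj}, for sums of independent variables. No generating functions are used, so the argument also solves the problem in~\cite{iyer}.

\subsection{Model and background}

For $n\in\mathbb N_0$, let $S_n$ be a standard Borel space of \emph{types}. A \emph{population} in generation $n$ is a finite counting measure $z$ on $S_n$, or the symbol $\infty$. We write $\ang zf=\int f\,\dd z$ and $|z|=\ang z1$, with $\ang\infty f=\infty$ for all $f\ge0$. An individual of type $x\in S_n$ produces a \emph{family} distributed as $X_{n,x}$, a random population in generation $n+1$ whose law is measurable in $x$. Families are independent given the parents' types. The population $Z_{n+1}$ is the sum of the families of the members of $Z_n$, the state $\infty$ is absorbing, and $Z_0=\delta_{x_0}$.

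We write $(\F_n)$ for the filtration of the family tree, $\P_{k,z}$ for the law of the process started from $z$ in generation $k$, and $\P_{k,x}=\P_{k,\delta_x}$. Throughout we exclude a trivial case by assuming that
\begin{equation}\label{eq:nontriv}
\P(0<|Z_n|<\infty)>0\quad\text{for all }n.
\end{equation}

A \emph{scale} $C$ is a sequence of measurable functions $C_n\colon S_n\to[1,\infty)$. Put
\[
g_n:=1/C_n,\qquad G_n:=\ang{Z_n}{g_n}.
\]
The scale is \emph{scalar} if each $C_n$ is constant, in which case $G_n=|Z_n|/C_n$. It is a \emph{growth scale} if
\[
\P\Big(0<\liminf_{n\to\infty}G_n\le\limsup_{n\to\infty}G_n<\infty\Big)>0,
\]
and a \emph{rate of growth} if $G_n$ has a limit in $(0,\infty)$ with positive probability.

With one type, rates of growth were studied by Schuh and Barbour~\cite{sb} in a constant environment, and by MacPhee and Schuh~\cite{ms}, D'Souza~\cite{ds} and Cohn~\cite{cohn} in varying environments. The truncation we use is adapted from~\cite{sb,ds,iyer}.

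With several types, Hoppe~\cite{hoppe} obtained Seneta--Heyde constants in a constant environment. In varying environments, Jones~\cite{jones} and Biggins, Cohn and Nerman~\cite{bcn} gave sufficient conditions for convergence under normalisation by the mean. Kesten--Stigum type results are available for general or countable type spaces~\cite{bk,ad} and in random environments~\cite{glp}. All these multitype results assume finite means.

\subsection{Main results}

Fix a scale and a level $\gamma>0$. Call the family $X_{n,x}$ \emph{large} if $\ang{X_{n,x}}{g_{n+1}}>\gamma$. Let $Y_{n,x}$ be empty if $X_{n,x}$ is large, and equal to $X_{n,x}$ otherwise. Deleting all large families and their descendants gives the \emph{truncated process} $\tilde Z$. Define
\[
\tilde G_n:=\ang{\tilde Z_n}{g_n},\qquad \M_{k,n}f(x):=\E_{k,x}\ang{\tilde Z_n}f,\qquad \M_k:=\M_{k,k+1},\qquad m_n(f):=\E\ang{\tilde Z_n}f,
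\]
\[
p_n(x):=\P(X_{n,x}\text{ is large}),\qquad V_n[f](x):=\E\big[\ang{Y_{n,x}}f^2-\ang{Y_{n,x}}{f^2}\big],\qquad v_n:=V_n[g_{n+1}].
\]
Thus $V_n[f]$ is an expected sum over ordered pairs of distinct siblings. Our criterion consists of the conditions
\begin{gather}
\sum_{n=0}^\infty m_n(p_n)<\infty,\tag{I}\label{I}\\
0<\inf_n m_n(g_n)\le\sup_n m_n(g_n)<\infty,\tag{II}\label{II}\\
\sum_{n=0}^\infty m_n(v_n)<\infty.\tag{III}\label{III}
\end{gather}
We call the scale \emph{balanced} if there is $B<\infty$ such that
\begin{equation}\label{eq:bal}
C_k(x)\,\E_{k,x}[G_n\wedge t]\le B\,C_k(y)\,\E_{k,y}[G_n\wedge t]\qquad(k\le n,\ x,y\in S_k,\ t\ge1).
\end{equation}

\begin{thm}\label{thm:main}
For a balanced scale $C$, the following are equivalent.
\begin{enumerate}
\item\label{it:gs} $C$ is a growth scale.
\item\label{it:prob} There are $0<a<b<\infty$ and an event $A$ with $\P(A)>0$ such that $\P(A\cap\{G_n\notin[a,b]\})\to0$.
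\item\label{it:some} Conditions \eqref{I}--\eqref{III} hold for some $\gamma>0$.
\item\label{it:all} Conditions \eqref{I}--\eqref{III} hold for all sufficiently large $\gamma$.
\end{enumerate}
In this case, almost surely, $G_n\to0$, or $G_n\to\infty$, or $(\log G_n)$ is bounded.
\end{thm}

\begin{rmq}
With one type, every scale is balanced. Writing $\tilde M_n=\prod_{j<n}\E Y_j$, the conditions say that
\[
\sum_n\tilde M_n\P(X_n>\gamma C_{n+1})<\infty,\qquad \tilde M_n\asymp C_n,\qquad \sum_n\frac{\tilde M_n\E[Y_n(Y_n-1)]}{C_{n+1}^2}<\infty.
\]
These are equivalent to the conditions of~\cite[Theorem~1.6]{iyer}, and they imply~\eqref{eq:nontriv}. Balance does not require irreducibility. For example, every scalar scale is balanced for two non-communicating types with the same offspring laws.\rend
\end{rmq}

The next condition concerns the environment alone.
\begin{itemize}
\item[(F)] There are $r\in\mathbb N$ and $D\ge1$ such that, for all $k$ and all $x,y\in S_k$,
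\begin{equation}\label{eq:F}
\E_{k,x}[\ang{Z_n}f\wedge1]\le D\,\E_{k,y}[\ang{Z_n}f\wedge1]
\end{equation}
whenever $n=k+r$ and $f\ge0$ is measurable, or $k<n<k+r$ and $f\ge0$ is constant.
\end{itemize}

\begin{rmq}
With types $1,\dots,d$, the quantity $\ang Xf\wedge1$ is within a factor $d$ of $\sum_j\big(f(j)X(j)\wedge1\big)$. So (F) with $r=1$ says that, for some $D'$,
\[
\E[X_{n,i}(j)\wedge t]\le D'\,\E[X_{n,i'}(j)\wedge t]\quad\text{for all }n,i,i',j\text{ and }t\ge1.
\]
This is a truncated, columnwise form of the Furstenberg--Kesten condition~\cite{fk}. Condition (F) holds for every one-type BPVE. It also holds in a constant environment with a finite primitive mean matrix.\rend
\end{rmq}

For a scalar scale, put $\tilde M_n:=\E|\tilde Z_n|$ and $\nu_n:=m_n/\tilde M_n$.

\begin{thm}\label{thm:rate}
Assume \textup{(F)}. Then every scalar scale is balanced, and the following hold.
\begin{enumerate}
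\item\label{it:exist} A scalar growth scale exists if and only if
\[
\limsup_{n\to\infty}\,\sup_{t\ge1}\P(t\le|Z_n|\le2t)>0.
\]
\item\label{it:conv} If a scalar scale satisfies \eqref{I}--\eqref{III} at level $\gamma$, then $W:=\lim_n|Z_n|/\tilde M_n$ exists in $[0,\infty]$ almost surely, and $\P(0<W<\infty)>0$. In particular, a scalar scale is a rate of growth if and only if \eqref{I}--\eqref{III} hold at some level for which $C_n/\tilde M_n$ converges.
\item\label{it:comp} In the setting of Item~\ref{it:conv}, for any Borel sets $\Gamma_n\subseteq S_n$,
\[
\frac{Z_n(\Gamma_n)}{|Z_n|}-\nu_n(\Gamma_n)\to0\quad\text{on }\{0<W<\infty\}.
\]
This holds in probability if $C_n\to\infty$, and almost surely if $\sum_n1/C_n<\infty$.
\end{enumerate}
\end{thm}

Item~\ref{it:conv} extends the rate-of-growth part of~\cite[Theorem~1.6]{iyer}. Item~\ref{it:exist} is in the spirit of the distinction between regular and irregular processes in~\cite{sb}.

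We now drop balance. For finitely many types, necessary conditions hold in every environment, reducible or not.

\begin{thm}\label{thm:nec}
Let every $S_n$ be finite. Suppose that, with positive probability,
\[
\liminf_{n\to\infty}\min_{x\in S_n}\frac{Z_n(\{x\})}{C_n(x)}>0\quad\text{and}\quad\limsup_{n\to\infty}G_n<\infty.
\]
Then for all sufficiently large $\gamma$, condition \eqref{I} holds, $\sup_n\E\tilde G_n^2<\infty$, and $m_n(\{x\})/C_n(x)$ is bounded away from $0$ and $\infty$, uniformly in $x$ and in large $n$.
\end{thm}

With one type, these conclusions are equivalent to \eqref{I}--\eqref{III}; see~\eqref{eq:second} below. One might hope for an exact criterion of this kind with no assumption on the types. Our last result rules this out.

\begin{thm}\label{thm:sharp}
Let $q\in\mathbb N$, and let $1\le D_n\to\infty$. There are two environments with at most two types, and a scalar scale $C$, with the following properties.
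\begin{enumerate}
\item In both environments, \eqref{eq:F} holds for $n=k+1$ and all $f\ge0$, with $D_k$ in place of $D$.
\item Corresponding families have the same mixed moments up to order $q$. Their sizes $|X_{n,x}|$ are bounded by a deterministic sequence that is $o(C_{n+1})$.
\item $C$ is a growth scale in the first environment, while the second has no scalar growth scale at all.
\end{enumerate}
\end{thm}

\begin{rmq}
In these examples, truncation at any fixed level eventually has no effect, and at a large level it has none at all. So no criterion based on such truncated moments of bounded order can replace Theorem~\ref{thm:main} in general, and the constant in (F) cannot be allowed to diverge. This is in the spirit of Prokhorov's examples for the strong law of large numbers~\cite{prok}. The same examples show that the converse of Theorem~\ref{thm:nec} fails. We do not obtain an exact criterion for unbalanced scales; any such criterion must use finer information about the offspring laws.\rend
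\end{rmq}

\subsection{Organisation of the paper}

Section~\ref{sec:main} contains the renewal inequality and the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:rate} and~\ref{thm:nec} are proved in Sections~\ref{sec:rate} and~\ref{sec:nec}. The examples for Theorem~\ref{thm:sharp} are built in Section~\ref{sec:sharp}, which does not depend on the earlier proofs.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Clearly Item~\ref{it:gs} implies Item~\ref{it:prob}, and Item~\ref{it:all} implies Item~\ref{it:some}. The remaining implications pass through an estimate for a single individual.
\begin{itemize}
\item[(U)] There are $c\in(0,1]$, $K\ge1$, $k_0\in\mathbb N$ and $\eps_k\downarrow0$ such that
\[
c\,g_k(x)\le\E_{k,x}[G_n\wedge t]\le K(1+\eps_kt)\,g_k(x)\qquad(k_0\le k\le n,\ x\in S_k,\ t\ge1).
\]
\end{itemize}
We show that each of Items~\ref{it:prob} and~\ref{it:some} implies (U), and that (U) implies Items~\ref{it:gs} and~\ref{it:all}. Under $\P_{k,z}$, we write $G^*:=\sup_{n\ge k}G_n$. On $\{G^*\le\gamma\}$ no large family occurs, so $\tilde Z=Z$.

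\subsection{Preliminary estimates}

\begin{lem}\label{lem:sums}
Let $\xi_1,\dots,\xi_N$ be independent with values in $[0,\infty]$. Put $\Sigma=\sum_i\xi_i$ and $\mu=\sum_i\E[\xi_i\wedge1]$.
\begin{enumerate}
\item[\textup{(a)}] We have $(\mu\wedge1)/3\le\E[\Sigma\wedge1]\le\mu$ and $\P(\Sigma\le\mu/2)\le4/\mu$.
\item[\textup{(b)}] If $\P(\Sigma>b)\le\eps\le1/2$ for some $b>0$, then $\sum_i\E[\xi_i\wedge t]\le8b+2\eps t$ for all $t>0$.
\item[\textup{(c)}] If $\xi_i\le\lambda$ for all $i$, then $\E[\Sigma^s;\Sigma>\lambda]\le\E[(2\lambda+\Sigma)^s]\,\P(\Sigma>\lambda)$ for $s=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
The variable $\Sigma'=\sum_i(\xi_i\wedge1)\le\Sigma$ has mean $\mu$ and variance at most $\mu$, and $\Sigma'\wedge1=\Sigma\wedge1$. Chebyshev's inequality gives the probability bound in (a). By Cauchy--Schwarz,
\[
\mu^2\le\E\Big[\frac{\Sigma'}{1+\Sigma'}\Big]\E[\Sigma'(1+\Sigma')]\le\E[\Sigma\wedge1]\,(2\mu+\mu^2),
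\]
which gives the rest of (a).

For (b), independence yields $\sum_i\P(\xi_i>b)\le-\log(1-\eps)\le2\eps$. Also $\sum_i\E[\xi_i\wedge b]\le8b$, since otherwise (a), applied to the variables $\xi_i/b$, would give $\P(\Sigma\le b)<1/2$. Now use $\xi_i\wedge t\le(\xi_i\wedge b)+t\one_{\xi_i>b}$.

For (c), condition on the first index at which the partial sum exceeds $\lambda$. That partial sum is at most $2\lambda$. The sum of the later terms is independent of it and stochastically smaller than $\Sigma$.
\end{proof}

We use two further elementary facts. First, for $a_i\in[0,1]$,
\begin{equation}\label{eq:bonf}
\Big(\sum_ia_i\Big)\wedge1\ge1-\prod_i(1-a_i)\ge\sum_ia_i-\frac12\sum_{i\ne j}a_ia_j.
\end{equation}
Second, sorting pairs of individuals by their last common ancestor gives
\begin{equation}\label{eq:second}
\E_{k,x}\ang{\tilde Z_n}f^2=\M_{k,n}(f^2)(x)+\sum_{j=k}^{n-1}\M_{k,j}V_j[\M_{j+1,n}f](x).
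\end{equation}
This holds for $f\ge0$, and for signed $f$ when it is finite for $|f|$.

The renewal inequality is the following proposition, which we prove in Section~\ref{sec:renewal}. It does not require balance.

\begin{prop}\label{prop:renewal}
Let $1\le\gamma\le T$ and $L\ge1$. Suppose that for every $k\ge k_1$ and $x\in S_k$:
\begin{enumerate}
\item[\textup{(i)}] $\E_{k,x}[G_n\wedge T]\le Lg_k(x)$ for all $n\ge k$;
\item[\textup{(ii)}] there is $\lambda=\lambda(k,x)\in[\gamma,T]$ with $\lambda\,\P_{k,x}(G^*>\lambda)\le g_k(x)/(6L)$.
\end{enumerate}
Then, with $R:=18L^3T$, for all $k_1\le k\le n$ and $x\in S_k$,
\[
\E_{k,x}\tilde G_n\le2Lg_k(x)\quad\text{and}\quad\E_{k,x}\tilde G_n^2\le Rg_k(x).
\]
\end{prop}

\subsection{Proof that each of Items~\ref{it:prob} and~\ref{it:some} implies (U)}

Put $e_{k,n}(x,t):=C_k(x)\E_{k,x}[G_n\wedge t]$. By balance, it suffices to bound $\inf_xe_{k,n}(x,t)$ from above and $\sup_xe_{k,n}(x,1)$ from below.

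Assume Item~\ref{it:prob}, and let
\[
A_k:=\{\P(A\mid\F_k)>1/2\}\cap\{a\le G_k\le b\}\in\F_k.
\]
By L\'evy's zero-one law, $\P(A\triangle A_k)\to0$. Hence $\sup_{n\ge k}\P(G_n\notin[a,b]\mid A_k)\le\eps_k$ for some $\eps_k\downarrow0$. So for large $k$ and every $n\ge k$ there is a population $z$ with
\[
a\le\ang z{g_k}\le b\quad\text{and}\quad\P_{k,z}(G_n\notin[a,b])\le\eps_k\le1/2.
\]
Under $\P_{k,z}$, the variable $G_n$ is a sum of independent contributions from the members of $z$. Lemma~\ref{lem:sums}(a),(b) gives
\[
\ang z{g_ke_{k,n}(\cdot,t)}\le8b+2\eps_kt,\qquad\ang z{g_ke_{k,n}(\cdot,1)}\ge(a\wedge1)/2.
\]
Dividing by $\ang z{g_k}$ proves (U).

Now assume Item~\ref{it:some}. We have $G_n=\tilde G_n$ unless a member of the truncated process has produced a large family. Therefore
\[
\E_{k,x}[G_n\wedge t]\le\M_{k,n}g_n(x)+t\sum_{j=k}^{n-1}\M_{k,j}p_j(x).
\]
Integrating against $m_k$ gives
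\[
m_k\big(g_ke_{k,n}(\cdot,t)\big)\le m_n(g_n)+t\sum_{j\ge k}m_j(p_j).
\]
With \eqref{I} and \eqref{II}, this proves the upper bound in (U).

For the lower bound, fix $n$ and put $u_j(x):=\E_{j,x}[G_n\wedge1]$. Then $u_n=g_n$, and $u_j\le2Kg_j$ for large $j$. Condition on the first family, discard it if it is large, and apply~\eqref{eq:bonf}. This gives
\[
u_j\ge\M_ju_{j+1}-\tfrac12V_j[u_{j+1}]\ge\M_ju_{j+1}-2K^2v_j.
\]
Consequently $m_k(u_k)\ge m_n(g_n)-2K^2\sum_{j\ge k}m_j(v_j)$. By \eqref{II} and \eqref{III}, this is bounded away from zero for large $k$, uniformly in $n$. Since $m_k(g_k)$ is bounded, the lower bound follows.\qed

\subsection{Proof that (U) implies Item~\ref{it:gs} and the final assertion}

Let $k\ge k_0$ and $\lambda\ge8/c$. On $\{G_j>\lambda\}$, where $k\le j\le n$, Lemma~\ref{lem:sums}(a) and (U) give $\P(G_n>c\lambda/2\mid\F_j)\ge1/2$. Stopping at the first such $j$, we obtain
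\[
\P_{k,z}\Big(\max_{k\le j\le n}G_j>\lambda\Big)\le2\,\P_{k,z}(G_n>c\lambda/2).
\]
We bound the right-hand side by Markov's inequality for $G_n\wedge\lambda$, or integrate it over $\lambda$, and then let $n\to\infty$. For finite $z$ and $T\ge8/c$, (U) yields
\begin{align}
\P_{k,z}(G^*>\lambda)&\le\frac{4K}c\Big(\frac1\lambda+\eps_k\Big)\ang z{g_k},\label{eq:max1}\\
\int_{8/c}^T\P_{k,z}(G^*>\lambda)\,\dd\lambda&\le\frac{4K}c(1+\eps_kT)\ang z{g_k}.\label{eq:max2}
\end{align}
Put $\gamma_0:=16K/c^2$, and increase $k_0$ so that $\eps_{k_0}\le1/\gamma_0$. Then
\begin{equation}\label{eq:max3}
\P_{k,x}(G^*>\gamma_0)\le\tfrac c2g_k(x)\qquad(k\ge k_0).
\end{equation}

Under $\P_{k,x}$, let $\sigma$ be the first $j$ with $G_j<cg_k(x)/(8K)$. By the Markov property and (U),
\[
\E_{k,x}[G_n\wedge1;\sigma\le n]\le2K\,\E_{k,x}[G_\sigma;\sigma\le n]\le\tfrac c4g_k(x).
\]
Hence $\P_{k,x}(\sigma>n)\ge\E_{k,x}[G_n\wedge1;\sigma>n]\ge\frac{3c}4g_k(x)$ for all $n$. Combining this with~\eqref{eq:max3} gives
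\[
\P_{k,x}(\sigma=\infty,\ G^*\le\gamma_0)\ge\tfrac c4g_k(x)>0.
\]
By~\eqref{eq:nontriv}, with positive probability $Z_{k_0}$ is finite and non-empty. Given such a population, this event occurs for all of its members with positive probability. This proves Item~\ref{it:gs}.

For the final assertion, letting $\lambda\to\infty$ in~\eqref{eq:max1} gives
\[
\P(\limsup_nG_n=\infty\mid\F_k)\le(4K/c)\,\eps_kG_k\quad\text{on }\{G_k<\infty\}.
\]
By L\'evy's zero-one law, $\liminf_nG_n<\infty$ therefore implies $\limsup_nG_n<\infty$ almost surely.

Next let $a\in(0,1]$. On $\{G_j>a\}$, Lemma~\ref{lem:sums}(a) gives $\E[G_n\wedge1\mid\F_j]\ge ca/3$. Stopping as before, we find $\P_{k,z}(G^*>a)\le6K\ang z{g_k}/(ca)$. By L\'evy's law again, $\liminf_nG_n=0$ implies $\limsup_nG_n\le a$ almost surely. Since $a$ is arbitrary, the assertion follows.\qed

\subsection{Proof that (U) implies Item~\ref{it:all}}\label{sec:all}

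By~\eqref{eq:nontriv}, $m_{k_0}(g_{k_0})>0$ for all large $\gamma$. Fix such a $\gamma\ge\gamma_0$. Balance shows that $e_{k,k+1}(\cdot,\gamma)$ is bounded on $S_k$. So there are finite constants $b_k$ with
\begin{equation}\label{eq:early}
\M_kg_{k+1}+p_k+v_k\le b_kg_k.
\end{equation}
In particular, every individual term in \eqref{I}--\eqref{III} is finite.

Choose $T$ with $\log(T/\gamma)>96K^2/c$, and then $k_1\ge k_0$ with $\eps_{k_1}T\le1$. Hypothesis (i) of Proposition~\ref{prop:renewal} holds with $L=2K$. If (ii) failed for some $k\ge k_1$ and $x$, we would have
\[
\int_\gamma^T\P_{k,x}(G^*>\lambda)\,\dd\lambda\ge\frac{\log(T/\gamma)}{12K}g_k(x)>\frac{8K}cg_k(x),
\]
contradicting~\eqref{eq:max2}. So the proposition applies. In the other direction, \eqref{eq:max3} gives, for $k\ge k_0$,
\[
\M_{k,n}g_n(x)\ge\E_{k,x}[G_n\wedge1]-\P_{k,x}(G^*>\gamma)\ge\tfrac c2g_k(x).
\]
Thus
\begin{equation}\label{eq:pointwise}
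\tfrac c2g_k\le\M_{k,n}g_n\le4Kg_k\qquad(k_1\le k\le n),
\end{equation}
and the lower bound holds already for $k\ge k_0$. Integrating the lower bound against $m_{k_0}$ and the upper bound against $m_{k_1}$ proves \eqref{II}.

By~\eqref{eq:second}, \eqref{eq:pointwise} and the second moment bound in the proposition,
\[
\frac{c^2}4\sum_{j=k_1}^{n-1}\M_{k_1,j}v_j(x)\le\E_{k_1,x}\tilde G_n^2\le Rg_{k_1}(x).
\]
Integrating against $m_{k_1}$ proves \eqref{III}.

Finally, let $\pi_j(x)$ be the $\P_{j,x}$-probability that a large family ever occurs. By~\eqref{eq:max3}, $\pi_j\le g_j$ for $j\ge k_0$. Conditioning on the first family and using~\eqref{eq:bonf}, we get $\pi_j\ge p_j+\M_j\pi_{j+1}-v_j/2$. Integrate against $m_j$ and sum:
\[
\sum_{j\ge k_0}m_j(p_j)\le m_{k_0}(g_{k_0})+\frac12\sum_{j\ge k_0}m_j(v_j)<\infty.
\]
This proves \eqref{I}.\qed

\subsection{Proof of Proposition~\ref{prop:renewal}}\label{sec:renewal}

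Fix $k\ge k_1$ and $x\in S_k$, and take $\lambda$ from (ii). Under $\P_{k,x}$, let $\tau$ be the first $j$ with $\tilde G_j>\lambda$. Since $g_k\le1$, we have $\tau>k$.

Given $\F_j$, on $\{\tau>j\}$, the variable $\tilde G_{j+1}$ is a sum of independent variables with values in $[0,\gamma]\subseteq[0,\lambda]$. By (i), its conditional mean is at most $L\tilde G_j\le L\lambda$. Its conditional second moment is then at most $\gamma L\lambda+L^2\lambda^2\le2L^2\lambda^2$. Apply Lemma~\ref{lem:sums}(c) conditionally and sum over $j$. Since $\P_{k,x}(\tau<\infty)\le\P_{k,x}(G^*>\lambda)$, hypothesis (ii) gives
\begin{equation}\label{eq:overshoot}
\begin{aligned}
\E_{k,x}[\tilde G_\tau;\tau<\infty]&\le3L\lambda\,\P_{k,x}(\tau<\infty)\le\tfrac12g_k(x),\\
\E_{k,x}[\tilde G_\tau^2;\tau<\infty]&\le12L^2\lambda^2\,\P_{k,x}(\tau<\infty)\le2LTg_k(x).
\end{aligned}
\end{equation}

Now fix $n$ and argue by backward induction on $k$. The case $k=n$ is immediate. Suppose both bounds hold for all starting generations $j\in(k,n]$. By the branching property, for such $j$,
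\[
\E_{k,x}[\tilde G_n\mid\F_j]\le2L\tilde G_j,\qquad\E_{k,x}[\tilde G_n^2\mid\F_j]\le4L^2\tilde G_j^2+R\tilde G_j.
\]
We use these bounds on $\{\tau=j\}$. On $\{\tau>n\}$ we use $\tilde G_n\le G_n\wedge T$. Then (i) and~\eqref{eq:overshoot} give
\begin{align*}
\E_{k,x}\tilde G_n&\le Lg_k(x)+2L\cdot\tfrac12g_k(x)=2Lg_k(x),\\
\E_{k,x}\tilde G_n^2&\le\big(LT+8L^3T+\tfrac12R\big)g_k(x)\le Rg_k(x).
\end{align*}
This completes the induction, and the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

\subsection{Proof of balance and of Item~\ref{it:exist}}

Let $n\ge k+r$ and $t>0$, and put $f(y):=\E_{k+r,y}[(|Z_n|/t)\wedge1]$. Lemma~\ref{lem:sums}(a), applied conditionally on $Z_{k+r}$, gives
\[
\tfrac13\E_{k,x}[\ang{Z_{k+r}}f\wedge1]\le\E_{k,x}[(|Z_n|/t)\wedge1]\le\E_{k,x}[\ang{Z_{k+r}}f\wedge1].
\]
Hence (F) yields
\begin{equation}\label{eq:harnack}
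\E_{k,x}[|Z_n|\wedge t]\le3D\,\E_{k,y}[|Z_n|\wedge t].
\end{equation}
For $k\le n<k+r$ this is immediate from (F). So every scalar scale is balanced.

The condition in Item~\ref{it:exist} is necessary, because $[aC_n,bC_n]\cap[1,\infty)$ is covered by a bounded number of intervals $[t,2t]$ with $t\ge1$.

Conversely, suppose that the events $A_j:=\{t_j\le|Z_{n_j}|\le2t_j\}$ have probabilities bounded away from zero, where $n_j\to\infty$. For $n_j\ge k$, put
\[
\theta_{k,j}:=\sup_{x\in S_k}\E_{k,x}[(|Z_{n_j}|/t_j)\wedge1].
\]
Passing to a subsequence, we may assume that $\theta_{k,j}\to\theta_k\in[0,1]$ for every $k$, and that $\one_{A_j}\to\Phi$ weakly in $L^2$. Then $\Phi\ge0$ and $\E\Phi>0$.

Apply Lemma~\ref{lem:sums}(a) to $|Z_{n_j}|/t_j$, conditionally on $\F_k$. It gives $\P(A_j\mid\F_k)\le\min\{\mu,4/\mu\}$, the second bound being trivial if $\mu<4$. By~\eqref{eq:harnack}, $\mu$ lies between $|Z_k|\theta_{k,j}/(3D)$ and $|Z_k|\theta_{k,j}$. Letting $j\to\infty$,
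\[
\E[\Phi\mid\F_k]\le\min\Big\{|Z_k|\theta_k,\frac{12D}{|Z_k|\theta_k}\Big\}\quad\text{on }\{0<|Z_k|<\infty\},
\]
and the left-hand side vanishes off this event. In particular $\theta_k>0$. Since $\E[\Phi\mid\F_k]\to\Phi$ almost surely, $\log(|Z_k|\theta_k)$ is bounded on $\{\Phi>0\}$. So $C_k:=1/\theta_k$ is a growth scale.\qed

\subsection{Mixing of the truncated means}

For the rest of this section, $C$ is a scalar growth scale, so (U) holds. By~\eqref{eq:max1}, for every sufficiently large $\gamma$ we can choose $k_1$ such that the conclusions of Section~\ref{sec:all} hold, and also
\begin{equation}\label{eq:small}
\P_{k,x}(G^*>\gamma)\le cg_k/(4D)\qquad(k\ge k_1).
\end{equation}
Fix such a $\gamma$. Below, $\kappa$ denotes a finite constant that may depend on $\gamma$ and may change between occurrences. Put
\[
h_n:=1/\tilde M_n\asymp g_n,\qquad\Q_{k,n}:=(h_n/h_k)\M_{k,n},
\]
so that $\nu_k\Q_{k,n}=\nu_n$. By~\eqref{eq:early} and~\eqref{eq:pointwise}, $\Q_{k,n}1\le\kappa$ for all $k\le n$, and $\Q_{k,n}1\ge1/\kappa$ when $k\ge k_1$.

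\begin{lem}\label{lem:mix}
There is $\rho\in(0,1)$ such that, for every bounded measurable $\psi$ on $S_n$ with $\nu_n(\psi)=0$,
\begin{align*}
\|\Q_{k,n}\psi\|_\infty&\le\kappa\rho^{n-k}\|\psi\|_\infty&&(k\le n),\\
\nu_k\big((\Q_{k,n}\psi)^2\big)&\le\kappa\rho^{n-k}\nu_n(\psi^2)&&(k_1\le k\le n).
\end{align*}
\end{lem}

\begin{proof}
Let $k\ge k_1$, fix $y\in S_k$, and let $\Gamma\subseteq S_{k+r}$ be Borel. By (U) and subadditivity, one of $\Gamma$ and $\Gamma^c$, say $\Gamma'$, satisfies
\[
\E_{k,y}[\ang{Z_{k+r}}{g_{k+r}\one_{\Gamma'}}\wedge1]\ge cg_k/2.
\]
By (F) and~\eqref{eq:small}, for every $x\in S_k$,
\[
\M_{k,k+r}(g_{k+r}\one_{\Gamma'})(x)\ge\frac{cg_k}{2D}-\P_{k,x}(G^*>\gamma)\ge\frac{cg_k}{4D}.
\]

Fix $n$, and for $k_1\le k\le j\le n$ define $\mathsf P_{k,j}f:=\Q_{k,j}(f\,\Q_{j,n}1)/\Q_{k,n}1$. These are Markov kernels, and $\mathsf P_{k,j}\mathsf P_{j,l}=\mathsf P_{k,l}$. If $k+r\le n$, the last display shows that $\inf_x\mathsf P_{k,k+r}(x,\Gamma')\ge\delta$, for a constant $\delta\in(0,1)$ independent of $k$, $n$ and $\Gamma$. Hence
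\[
\sup_{x,y,\Gamma}|\mathsf P_{k,k+r}(x,\Gamma)-\mathsf P_{k,k+r}(y,\Gamma)|\le1-\delta.
\]
This is Dobrushin's coefficient, which is submultiplicative~\cite{dob}.

Let $\alpha:=\Q_{k,n}1$. Then $\nu_k(\alpha)=1$ and $\nu_n=\int\nu_k(\dd x)\alpha(x)\mathsf P_{k,n}(x,\cdot)$. It follows that
\[
\|\mathsf P_{k,n}(x,\cdot)-\nu_n\|_{\mathrm{TV}}\le\kappa\rho^{n-k},\qquad\rho:=(1-\delta)^{1/r}.
\]
Since $\Q_{k,n}\psi=\alpha\cdot(\mathsf P_{k,n}\psi-\nu_n(\psi))$, the first bound follows for $k\ge k_1$. It extends to the finitely many smaller $k$ because $\Q_{k,j}1\le\kappa$.

By Cauchy--Schwarz for the measure $|\mathsf P_{k,n}(x,\cdot)-\nu_n|$,
\[
(\Q_{k,n}\psi)^2\le\kappa\rho^{n-k}\alpha\cdot\big(\mathsf P_{k,n}(\psi^2)+\nu_n(\psi^2)\big).
\]
Integrating against $\nu_k$ gives the second bound.
\end{proof}

Put $w_j:=m_j(V_j[h_{j+1}])$. These numbers are summable by \eqref{III}. If $\nu_n(\psi)=0$, then~\eqref{eq:second} and Lemma~\ref{lem:mix} give
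\begin{equation}\label{eq:fluct}
\E\big[(h_n\ang{\tilde Z_n}\psi)^2\big]\le h_n\nu_n(\psi^2)+\kappa\|\psi\|_\infty^2\sum_{j<n}\rho^{n-j}w_j.
\end{equation}
The sums $\sum_{j<n}\rho^{n-j}w_j$ are themselves summable in $n$.

\subsection{Proof of Items~\ref{it:conv} and~\ref{it:comp}}

\emph{Convergence of the truncated process.} Keep $\gamma$ as above. The functions $\psi_j:=\Q_{j,j+1}1-1$ are uniformly bounded, and $\nu_j(\psi_j)=0$. By Lemma~\ref{lem:mix}, as $n\to\infty$,
\begin{equation}\label{eq:chi}
\Q_{k,n}1=1+\sum_{j=k}^{n-1}\Q_{k,j}\psi_j\longrightarrow1+\chi_k,\qquad\chi_k:=\sum_{j\ge k}\Q_{k,j}\psi_j,
\end{equation}
uniformly on $S_k$. Moreover $\sup_k\|\chi_k\|_\infty<\infty$ and $\nu_k(\chi_k)=0$. Since $\Q_{k,k+1}(1+\chi_{k+1})=1+\chi_k\ge0$, the process $h_n\ang{\tilde Z_n}{1+\chi_n}$ is a non-negative martingale.

We claim that
\begin{equation}\label{eq:claim}
\sum_kh_k\nu_k(\chi_k^2)<\infty.
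\end{equation}
Put $s_j:=h_j\nu_j(\psi_j^2)$. By Jensen's inequality,
\[
h_j+s_j=m_j\big((\M_jh_{j+1})^2\big)\le\int m_j(\dd x)\,\E\ang{Y_{j,x}}{h_{j+1}}^2=w_j+h_{j+1}.
\]
Since $(h_j)$ is bounded, summing gives $\sum_js_j<\infty$. The same inequality gives $h_k\le h_j+\sum_{i=k}^{j-1}w_i$ for $k\le j$. By Cauchy--Schwarz and Lemma~\ref{lem:mix}, for $k\ge k_1$,
\[
h_k\nu_k(\chi_k^2)\le\kappa\sum_{j\ge k}\rho^{(j-k)/2}h_k\nu_j(\psi_j^2)\le\kappa\sum_{j\ge k}\rho^{(j-k)/2}\Big(s_j+\sum_{i=k}^{j-1}w_i\Big).
\]
The right-hand side is summable in $k$, which proves~\eqref{eq:claim}.

By~\eqref{eq:fluct} and~\eqref{eq:claim}, $h_n\ang{\tilde Z_n}{\chi_n}\to0$ almost surely. Thus $|\tilde Z_n|/\tilde M_n$ converges almost surely to a finite limit. Also, \eqref{eq:fluct} with $\psi=\one_{\Gamma_n}-\nu_n(\Gamma_n)$ gives
\begin{equation}\label{eq:comp}
h_n\big(\tilde Z_n(\Gamma_n)-\nu_n(\Gamma_n)|\tilde Z_n|\big)\to0,
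\end{equation}
in $L^2$ if $C_n\to\infty$, and almost surely if $\sum_n1/C_n<\infty$.

\medskip
\emph{Changing the level.} Now let $\gamma$ be any level at which \eqref{I}--\eqref{III} hold. Let $\gamma'\ge\gamma$ be large enough for the preceding results to apply, and mark its objects with primes. Telescoping gives
\[
m_n'=m_n+\sum_{j<n}m_j(\M_j'-\M_j)\M_{j+1,n}'.
\]
The measure $\Delta_j:=h_{j+1}'m_j(\M_j'-\M_j)$ is non-negative. Its mass is at most $h_{j+1}'\gamma'C_{j+1}m_j(p_j)\le\kappa m_j(p_j)$, which is summable by \eqref{I}. In this notation,
\[
\nu_n'=\frac{\tilde M_n}{\tilde M_n'}\nu_n+\sum_{j<n}\Delta_j\Q_{j+1,n}'.
\]
Apply this identity to the function $1$. By~\eqref{eq:chi} and dominated convergence, $\tilde M_n/\tilde M_n'$ converges, and its limit lies in $(0,\infty)$ by \eqref{II}. Next apply it to $\one_{\Gamma_n}-\nu_n'(\Gamma_n)$. Lemma~\ref{lem:mix} then gives $\nu_n(\Gamma_n)-\nu_n'(\Gamma_n)\to0$.

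\medskip
\emph{Conclusion.} On $\{G^*<\infty\}$, the process $Z$ coincides with its truncation at every sufficiently large integer level $\gamma'$. So on this event $|Z_n|/\tilde M_n$ has a finite limit, and~\eqref{eq:comp} yields Item~\ref{it:comp}. On $\{G^*=\infty\}$, the final assertion of Theorem~\ref{thm:main} gives $|Z_n|/\tilde M_n\to\infty$. Hence $W$ exists almost surely.

By \eqref{II}, the event $\{0<W<\infty\}$ agrees almost surely with the event that $(\log G_n)$ is bounded, which has positive probability. On this event, $G_n$ converges exactly when $C_n/\tilde M_n$ does. Together with Theorem~\ref{thm:main}, this proves Item~\ref{it:conv}.\qed

\section{Proof of Theorem~\ref{thm:nec}}\label{sec:nec}

Choose $a\in(0,1]$, $b\ge1$ and $k_0$ such that
\[
A:=\{Z_n(\{x\})\ge aC_n(x)\text{ for all }n\ge k_0,\ x\in S_n\}\cap\{G^*\le b\}
\]
has positive probability, and fix $\gamma\ge b$. On $A$ we have $\tilde Z=Z$. Hence $m_n(\{x\})\ge a\P(A)C_n(x)$ for $n\ge k_0$.

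By L\'evy's zero-one law, there are $\eps_k\to0$ with the following property. For every large $k$, some population $z$ satisfies $z(\{x\})\ge aC_k(x)$ for all $x$, and $\P_{k,z}(G^*>b)\le\eps_k\le1/2$. Independence and Lemma~\ref{lem:sums}(b) give, for all $x\in S_k$ and $n\ge k$,
\[
aC_k(x)\P_{k,x}(G^*>b)\le2\eps_k,\qquad aC_k(x)\E_{k,x}[G_n\wedge\gamma]\le8b+2\eps_k\gamma.
\]
So Proposition~\ref{prop:renewal} applies with $T=\lambda=\gamma$, $L=(8b+1)/a$ and $k_1$ large. Since the type sets are finite, each $\tilde G_k$ is a bounded random variable. For $n\ge k_1$ we therefore have
\[
\E\tilde G_n^2\le\E[4L^2\tilde G_{k_1}^2+R\tilde G_{k_1}]<\infty.
\]
This also bounds $m_n(\{x\})/C_n(x)\le\E\tilde G_n$ from above.

It remains to prove \eqref{I}, for which we argue as in~\cite{iyer}. When $Z_n(\{x\})\ge aC_n(x)$ for all $x$, the conditional probability of no large family at the next step is at most $\exp(-a\sum_xC_n(x)p_n(x))$. Thus
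\[
0<\P(A)\le\exp\Big(-a\sum_{n\ge k_0}\sum_{x\in S_n}C_n(x)p_n(x)\Big).
\]
The double sum is therefore finite, and the upper bound on $m_n$ gives \eqref{I}.\qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Let $\beta$ be a $\operatorname{Bin}(q+1,1/2)$ variable, conditioned to be odd in the first environment and even in the second. The two laws have the same moments up to order $q$, because
\[
\sum_{i=0}^{q+1}(-1)^i\binom{q+1}ii^s=0\qquad(0\le s\le q).
\]
In the first environment $\beta\ge1$, while in the second $\P(\beta=0)=2^{-q}$.

Choose $d_j\in\{1,2\}$ so that $k_j:=d_1\cdots d_{j-1}$ satisfies $k_j\to\infty$ and $k_j=o(\log j)$. Put $\eta_j:=2^{-j}/(j(q+1))$. Choose generations $n_j$ with $n_{j+1}\ge n_j+2$ and $D_{n_j+1}\ge1/\eta_j$. Let $S_n=\{1,2\}$ if $n=n_j+1$ for some $j$, and $S_n=\{1\}$ otherwise. Reproduction is as follows.
\begin{itemize}
\item In generation $n_j$, each individual has $d_j$ children of type $1$ and $j\beta$ children of type $2$, with an independent copy of $\beta$ for each individual.
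\item In generation $n_j+1$, an individual of type $1$ has one child. An individual of type $2$ has one child with probability $\eta_j$, and none otherwise.
\item In every other generation, each individual has one child.
\end{itemize}
Set $C_{n_j+1}:=jk_j$, and $C_n:=k_j$ for $n_{j-1}+2\le n\le n_j$, where $n_0:=-2$.

Two types occur only in the generations $n_j+1$, and there \eqref{eq:F} holds with constant $1/\eta_j$. This proves the first property. The families produced in generation $n_j$ have size at most $2+j(q+1)=o(jk_j)$, and all others have size at most $1$. This proves the second.

Let $N_j:=|Z_{n_j}|\ge1$. Then $N_{j+1}=d_jN_j+R_j$, where $R_j$ counts the children of type $2$ individuals, and $\E[R_j\mid N_j]\le2^{-j}N_j$. Hence $\E N_j\le ek_j$ and $\sum_j\E R_j<\infty$. So in both environments, almost surely, $R_j=0$ for all large $j$, and $N_j/k_j$ is eventually constant, positive and finite. Also
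\[
|Z_{n_j+1}|=d_jN_j+j\sum_{i=1}^{N_j}\beta_{j,i},
\]
where the $\beta_{j,i}$ are independent copies of $\beta$.

In the first environment $1\le\beta_{j,i}\le q+1$. Thus $|Z_n|/C_n$ is almost surely bounded away from $0$ and $\infty$.

In the second environment, all the $\beta_{j,i}$ with $i\le N_j$ vanish with conditional probability $2^{-qN_j}$ given $\F_{n_j}$. Since $N_j=o(\log j)$, these probabilities are almost surely not summable. By the conditional Borel--Cantelli lemma, almost surely $|Z_{n_j+1}|\le2N_j$ for infinitely many $j$. Also $\P(|Z_{n_j+1}|\ge j\mid\F_{n_j})\ge1/2$. So along any fixed infinite set of indices $j$, almost surely $|Z_{n_j+1}|\ge j$ infinitely often.

Let $C'$ be any scalar scale. If $C'_{n_j+1}\ge\sqrt j\,k_j$ for all large $j$, the first observation gives $\liminf_n|Z_n|/C_n'=0$ almost surely. Otherwise the second gives $\limsup_n|Z_n|/C_n'=\infty$ almost surely. Hence $C'$ is not a growth scale.\qed

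\begin{rmq}
Take $q\ge2$, and change the scale of type $1$ in generation $n_j+1$ to $k_j$. The hypothesis of Theorem~\ref{thm:nec} then holds in the first environment. For large $\gamma$ no family is truncated, so the conclusions of that theorem depend only on first and second moments. They therefore hold in the second environment too. There, however, type $2$ is almost surely absent from infinitely many of the generations $n_j+1$. So the converse of Theorem~\ref{thm:nec} fails.\rend
\end{rmq}

\begin{thebibliography}{99}
\bibitem{ad} M.~Andr\'e and J.-J.~Duchamps. Sharp $L\log L$ condition for supercritical Galton--Watson processes with countable types. arXiv:2503.05575, 2025.
\bibitem{bcn} J.~D.~Biggins, H.~Cohn and O.~Nerman. Multi-type branching in varying environment. \emph{Stochastic Process. Appl.}, 83:357--400, 1999.
\bibitem{bk} J.~D.~Biggins and A.~E.~Kyprianou. Measure change in multitype branching. \emph{Adv. Appl. Probab.}, 36:544--581, 2004.
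\bibitem{cohn} H.~Cohn. On the asymptotic patterns of supercritical branching processes in varying environments. \emph{Ann. Appl. Probab.}, 6:896--902, 1996.
\bibitem{dob} R.~L.~Dobrushin. Central limit theorem for nonstationary Markov chains I. \emph{Theory Probab. Appl.}, 1:65--80, 1956.
\bibitem{ds} J.~C.~D'Souza. The rates of growth of the Galton--Watson process in varying environments. \emph{Adv. Appl. Probab.}, 26:698--714, 1994.
\bibitem{fk} H.~Furstenberg and H.~Kesten. Products of random matrices. \emph{Ann. Math. Statist.}, 31:457--469, 1960.
\bibitem{glp} I.~Grama, Q.~Liu and E.~Pin. A Kesten--Stigum type theorem for a supercritical multitype branching process in a random environment. \emph{Ann. Appl. Probab.}, 33:1213--1251, 2023.
\bibitem{hj} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.}, 52:159--186, 1974.
\bibitem{hoppe} F.~M.~Hoppe. Supercritical multitype branching processes. \emph{Ann. Probab.}, 4:393--401, 1976.
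\bibitem{iyer} T.~Iyer. Growth scales and uniform integrability of branching processes in varying environments. arXiv:2607.05332, 2026.
\bibitem{jones} O.~D.~Jones. On the convergence of multitype branching processes with varying environments. \emph{Ann. Appl. Probab.}, 7:772--801, 1997.
\bibitem{ms} I.~M.~MacPhee and H.-J.~Schuh. A Galton--Watson branching process in varying environments with essentially constant offspring means and two rates of growth. \emph{Austral. J. Statist.}, 25:329--338, 1983.
\bibitem{prok} Yu.~V.~Prokhorov. Some remarks on the strong law of large numbers. \emph{Theory Probab. Appl.}, 4:204--208, 1959.
\bibitem{sb} H.-J.~Schuh and A.~D.~Barbour. On the asymptotic behaviour of branching processes with infinite mean. \emph{Adv. Appl. Probab.}, 9:681--723, 1977.
\end{thebibliography}

\end{document}
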